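\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem}

\title{Skip the Preprocessing: Short Proofs of Polynomial Lower Bounds for Non-Adaptive Dynamic Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the polynomial cell probe lower bounds of
Brody and Larsen for \emph{non-adaptive} dynamic data structures.
Their main theorem says that indexing into $k$ strings of $n$ bits with
non-adaptive queries needs query time $\Omega(n/w)$ or update time
$\Omega(k/w)$, where $w$ is the cell size. They prove it by building an
encoder and a decoder out of the data structure. We give a proof of a
few lines that needs neither: omit the preprocessing, and run the
operations on a memory filled with random bits. Nothing is lost, even in
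the constants.

The same idea proves their lower bound for memoryless updates. It also
gives a tight bound for queries with a limited amount of adaptivity.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A long-standing goal in the study of data structures is a polynomial
lower bound for an explicit dynamic problem in Yao's \emph{cell probe
model}~\cite{Yao}. Brody and Larsen~\cite{BL} reached this goal for data
structures that must choose which cells to probe before seeing any of
their contents.

Their proofs are encoding arguments: a fast data structure is turned
into an impossibly good compression scheme. Most of the work goes into
designing the message and showing that it can be decoded. We show that
this work can be avoided. A fast data structure would behave correctly
on a \emph{random} memory with noticeable probability, and these
probabilities, summed over all inputs, would exceed one.

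\subsection{The Cell Probe Model}
A \emph{memory} assigns a word of $w$ bits to each cell. Addresses are
usually taken from $[2^w]=\{1,\dots,2^w\}$, although our lower bounds do
not use this. Preprocessing is an arbitrary map from an input $S$ to a
memory $M_S$. Updates and queries are deterministic algorithms that know
their own argument and learn everything else by \emph{probing} (reading
or writing) cells. Each update makes at most $t_u$ probes. Each query
makes at most $t_q$ probes and must answer correctly.

A deterministic procedure cannot notice the cells it does not probe.
That is, if it probes the set of cells $C$ when started on a memory $M$,
then it makes the same probes and gives the same answers when started on
any memory that agrees with $M$ on $C$. We need no other fact about the
model. In particular, we allow an operation to fail, and give no answer,
on a memory that it was not designed for.

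\subsection{Previous Cell Probe Lower Bound Techniques}
\label{sec:previous}
We briefly recall what is known with and without restrictions on the
data structure.

\paragraph{Unrestricted Data Structures.}
The chronogram method of Fredman and Saks~\cite{FS} gives dynamic lower
bounds of order $\lg n/\lg\lg n$. Larsen~\cite{Larsen} raised this to
$(\lg n/\lg\lg n)^2$ for a problem with word-size answers. Ko recently
matched that bound for Boolean problems~\cite{Ko1}, including the
\emph{multiphase problem}~\cite{Ko2}, a dynamic form of set disjointness
for which P\u{a}tra\c{s}cu~\cite{Patrascu} conjectured a polynomial
bound.

\paragraph{Restricted Data Structures.}
The work closest to ours is that of Brody and Larsen~\cite{BL}, who
treat two special cases of the multiphase problem.\footnote{Our
descriptions of their proofs refer to the arXiv version of~\cite{BL}. We
have not compared them with the text of the journal version.} Their
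count for non-adaptive queries has a close relative in Jukna's lower
bound for depth-2 circuits~\cite{Jukna}, which builds on an argument of
Cherukhin. Boninger, Brody and Kephart~\cite{BBK} went on to study
non-adaptive predecessor search. Ko and Weinstein~\cite{KW}, and then
Dvo\v{r}\'ak and Loff~\cite{DL}, used information complexity to obtain
polynomial bounds for the larger class of \emph{semi-adaptive} data
structures. Those bounds do not contain Theorem~\ref{thm:query} below,
since the indexing problem is easy for that class.

\subsection{Non-Adaptivity}
\label{sec:nonadapt}
We use two definitions from~\cite{BL}.
\begin{itemize}
\item \textbf{Non-Adaptive Query Algorithm.} Each query has a fixed set
  of cells, and it probes this set whatever the memory holds.
\item \textbf{Memoryless Update Algorithm.} Each update probes a fixed
  set of cells, and the word it leaves in a given cell is a function of
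  the update and of the word it found in that cell. Hence two memories
  that agree on a cell still agree on it after both receive the same
  updates.
\end{itemize}
In each theorem only one of the two algorithms is restricted, and the
other may be fully adaptive.

\subsection{Our Results}
\label{sec:our}
Our main contribution is a simpler proof of the main theorem
of~\cite{BL}, which concerns the following problem.

\paragraph{Indexing Problem.}
The input to be preprocessed is a list $S=(S_1,\dots,S_k)$ of $n$-bit
strings. An update names a position $j\in[n]$. A query names some
$i\in[k]$ and must return $S_i[j]$, for the position $j$ named most
recently.

\begin{theorem}[{\cite[Theorem 1]{BL}}]
\label{thm:query}
Every data structure for the indexing problem with a non-adaptive query
algorithm satisfies $w(kt_q+nt_u)\ge kn$, whatever its space and
preprocessing time. In particular, $t_q\ge n/(2w)$ or $t_u\ge k/(2w)$.
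\end{theorem}

The proof in~\cite{BL} builds a message in two parts: a snapshot of the
cells used by queries, and a log of the words read by updates. A decoder
recovers the addresses of the logged cells, replays the updates, and
keeps a partial copy of the memory current so that it can simulate the
queries. The source coding bound then gives a contradiction.

We keep their sequence of operations and reach the same inequality, but
we use no message, no decoder and no entropy. We never have to work out
which cells were probed, in what order, or how their contents changed.
Only the \emph{number} of distinct probed cells matters. The second
lower bound of~\cite{BL} can be proved in the same way.

\paragraph{Set Disjointness Problem.}
The input to be preprocessed is a set $S\subseteq[n]$. An update adds an
element of $[n]$ to a set $T$, which starts out empty. The only query
asks whether $S$ and $T$ are disjoint.

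\begin{theorem}[{\cite[Theorem 2]{BL}}]
\label{thm:update}
Every data structure for the set disjointness problem with a memoryless
update algorithm has $t_q\ge n/(2w)$, whatever its space, preprocessing
time and update time.
\end{theorem}

Both theorems are proved in Section~\ref{sec:lower}. The device of
summing the probabilities that random bits match mutually exclusive
patterns is classical: it is the probabilistic proof of Kraft's
inequality (see~\cite[Chapter 1]{AS}). The general relation between
encoding arguments and probabilistic ones is surveyed in~\cite{MMR}. Our
observation is that the device can be applied to the memory itself, so
that no code has to be constructed. For Theorem~\ref{thm:update} we use
the pairs $(S,[n]\setminus S)$, as Brody and Larsen do. They form the
standard fooling set for disjointness~\cite{KN}.

Finally, in Section~\ref{sec:limited} we show that the proof of
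Theorem~\ref{thm:query} also covers queries with limited adaptivity.

\section{Lower Bounds}
\label{sec:lower}
We begin with non-adaptive queries.

\begin{restated}[Restatement of Theorem~\ref{thm:query}]
Every data structure for the indexing problem with a non-adaptive query
algorithm satisfies $w(kt_q+nt_u)\ge kn$, whatever its space and
preprocessing time. In particular, $t_q\ge n/(2w)$ or $t_u\ge k/(2w)$.
\end{restated}

\paragraph{Experiment.}
The \emph{sweep} performs the updates $1,\dots,n$ in turn and asks all
$k$ queries after each one. When it is started on $M_S$, its answers
spell out $S$. It probes at most $t=kt_q+nt_u$ distinct cells in that
run, because a repeated query returns to the same cells. Now start the
sweep on a memory of independent uniform bits instead.

\paragraph{Analysis.}
Fix $S$. With probability at least $2^{-wt}$, the random memory agrees
with $M_S$ on all cells probed in the run on $M_S$, and then the answers
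spell out $S$. This holds for each of the $2^{kn}$ inputs, and the
answers can spell out only one of them. Hence $2^{kn}\cdot2^{-wt}\le1$,
that is, $wt\ge kn$.\qed

\bigskip
We turn to memoryless updates. Here we draw two random memories, one for
the state before the updates and one for the state after them.

\begin{restated}[Restatement of Theorem~\ref{thm:update}]
Every data structure for the set disjointness problem with a memoryless
update algorithm has $t_q\ge n/(2w)$, whatever its space, preprocessing
time and update time.
\end{restated}

\paragraph{Experiment.}
Let $N_S$ be the memory obtained from $M_S$ by inserting the elements of
$[n]\setminus S$ in increasing order. On $N_S$, the query probes a set
$C_S$ of at most $t_q$ cells and answers \emph{disjoint}. Draw
independent uniformly random memories $M$ and $N$. Say that $S$
\emph{fits} if, on the cells of $C_S$, the memory $M$ agrees with $M_S$
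and $N$ agrees with $N_S$. Each $S$ fits with probability at least
$2^{-2wt_q}$.

\paragraph{Analysis.}
Suppose that $S$ and $S'$ both fit. Then $C_S=C_{S'}$, since each is the
set of cells that the query probes on $N$. So $M_{S'}$ agrees with $M_S$
on $C_S$. Insert $[n]\setminus S$ into $M_{S'}$, in increasing order.
Updates are memoryless, so the result agrees with $N_S$ on $C_S$, and
the query answers \emph{disjoint}. This means that $S'\subseteq S$, and
by symmetry $S'=S$. At most one set fits, so
$2^n\cdot2^{-2wt_q}\le1$.\qed

\section{Data Structures with Limited Adaptivity}
\label{sec:limited}
This section is not needed for the two theorems above. It records what
else the first proof gives.

Non-adaptivity entered that proof only in the count of distinct cells.
Say that a query algorithm has \emph{$r$ probe patterns} if, for each
fixed input $S$ and query $i$, the set of cells probed by the query
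takes at most $r$ values as the preceding operations vary. Even $r=1$ is
more permissive than non-adaptivity, because the addresses may depend on
$S$. For example, the query may follow pointers that were fixed during
preprocessing.

\begin{theorem}
\label{thm:patterns}
Every data structure for the indexing problem with $r$ probe patterns
has $t_q\ge n/(2rw)$ or $t_u\ge k/(2w)$. Conversely, if $1\le r\le n$
and $2^w>kn$, then there is such a data structure with $t_u=1$ and
$t_q\le1+\lceil n/(rw)\rceil$.
\end{theorem}
\begin{proof}
The sweep on $M_S$ probes at most $t=rkt_q+nt_u$ distinct cells. The
analysis in Section~\ref{sec:lower} applies word for word and gives
$wt\ge kn$, which implies the lower bound.

For the upper bound, split $[n]$ into $r$ blocks of size at most
$\lceil n/r\rceil$. Store each block of each string in cells of its own.
This takes at most $\lceil n/(rw)\rceil$ cells per block and at most
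$kn$ cells in all. Update $j$ writes $j$ into one further cell. Query
$i$ reads that cell and then the block of $S_i$ containing position $j$,
so it has one pattern for each block.
\end{proof}

\paragraph{Remark.}
The lower bounds of Theorems~\ref{thm:query} and~\ref{thm:patterns} hold
even if the data structure supports only one update followed by one
query, as in the multiphase problem. Let the sweep undo the writes of
each query once it has answered, and undo the writes of each update
after its $k$ queries. The sweep is still deterministic, and saving and
restoring overwritten words touches no new cell, so the proof is
unchanged.

\section{Conclusion}
\label{sec:concl}
We have proved both cell probe lower bounds of Brody and Larsen by
comparing the memory of a data structure with random bits. For indexing,
the proof also locates the role of non-adaptivity. Every correct data
structure, adaptive or not, must probe at least $kn/w$ distinct cells
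during the sweep on some input, and a non-adaptive query reaches no new
cell when it is repeated. Theorem~\ref{thm:patterns} shows that $r$
probe patterns save a factor of $r$ and no more, up to constants, until
the problem becomes trivial. A polynomial bound for fully adaptive
queries therefore needs a harder problem, and for the multiphase problem
it remains open.

\end{document}
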